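\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}
\newcommand{\PM}{\mathop{\rm pm}\nolimits}

\begin{document}

\title{Sharp Bounds for Perfect Matchings in\\
$C_4$-Free Graphs and $3$-Connected Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest number of perfect matchings in two classes of sparse
graphs. A graph with $2n$ vertices, at most $3n$ edges, and no four-cycle has at
most $24^{n/7}$ perfect matchings; this proves a conjecture of Araujo, Balogh, and
Wang on the permanents of sparse matrices. A $3$-connected cubic graph with
$2n\ge 6$ vertices has at most $L_n+2$ perfect matchings, where $L_n$ is the $n$th
Lucas number; this proves a conjecture of Horak and Kim. In both cases we find all
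extremal graphs. The proofs treat row expansion as a backtracking algorithm and
analyze it with a weighted measure of instance size.
\end{abstract}

\section{Introduction}

The standard upper bound on the number of perfect matchings in a graph is
Br\`egman's permanent inequality~\cite{Bre}. There are several reasons to look for
stronger bounds in restricted classes of graphs:

\begin{itemize}
\item Br\`egman's bound is attained by disjoint unions of complete bipartite
graphs. These are disconnected and full of four-cycles, and so are unlike most
sparse graphs of interest.

\item A bound on the permanent of a $0$-$1$ matrix also bounds its determinant, and
the number of solutions to any search problem that selects a perfect matching.

\item When complete bipartite components are excluded, the conjectured extremal
graphs are specific objects such as ladders and the incidence graph of the Fano
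plane. Proving them optimal requires estimates that lose nothing.
\end{itemize}

In this paper we settle two conjectures of this kind, with a method that
Eppstein~\cite{Epp01} used for $3$-coloring and constraint satisfaction. He
measures the size of an instance by a weighted count with a free parameter
$\epsilon$, lists local configurations of which one must always occur, and chooses
$\epsilon$ to balance the costs of branching on them. We apply this to the
expansion of a permanent along a row, where the configurations are paths of
degree-two vertices and neighborhoods of vertices of small degree. For
$3$-connected cubic graphs we combine a second measure with a step resembling
Eppstein's edge coloring reduction, in which a small subgraph is replaced in two
ways to give two smaller graphs of the same type.

Row expansion by itself has been used for these problems before. The following
ingredients make it sharp:

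\begin{itemize}
\item Reducing the size of a graph by $\epsilon$ for each unit by which a vertex
degree falls short of three. With the conjectured bound itself as the measure, the
most common branching loses $1.6\%$ every time it is used. The right $\epsilon$
removes this loss.

\item Proving stronger inductive bounds when a vertex of low degree is adjacent to
vertices of degree four or more. This pays for the parts of the graph in which the
reduction by $\epsilon$ is unavailable.

\item Bounding the number of matchings through one edge in terms of the cyclomatic
number, which disposes of three-edge cuts.

\item Eliminating a four-cycle by an exact identity, in a way that preserves
$3$-connectivity.
\end{itemize}

All proofs are given in full, and none relies on a computer search.

\subsection{New Results}

Our results are these:

\begin{itemize}
\item A $C_4$-free graph with $2n$ vertices and $m$ edges has at most
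$2^{(3n-m)/3}\,24^{(m-2n)/7}$ perfect matchings. Equality holds exactly when every
component is a six-cycle or the Heawood graph. The graph need not be bipartite,
and its degrees are unrestricted.

\item An $n\times n$ $0$-$1$ matrix with at most $3n$ ones and no $2\times 2$
all-ones submatrix has permanent at most $24^{n/7}$. This is Conjecture~2
of Araujo, Balogh, and Wang~\cite{ABW}.

\item A $3$-connected cubic graph with $2n\ge 6$ vertices has at most $L_n+2$
perfect matchings. Equality holds only for the prism when $n$ is even and the
M\"obius ladder when $n$ is odd. This is the conjecture of Horak and Kim~\cite{HK}.
\end{itemize}

Throughout, graphs are simple, $n$ is half the number of vertices, and $m$ is the
number of edges. We write $F_n$ for the Fibonacci numbers, with $F_1=F_2=1$, and
$L_n=F_n+2F_{n-1}$ for the Lucas numbers. The golden ratio is $\varphi$.

\subsection{Related Work}

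Br\`egman~\cite{Bre} proved that a $d$-regular bipartite graph has at most
$(d!)^{n/d}$ perfect matchings. Alon and Friedland~\cite{AF} gave a short
deduction of the nonbipartite case, whose main step we reuse.

Bruhn and Rautenbach~\cite{BR} studied determinants of sparse $0$-$1$ matrices, and
proposed that copies of the Fano plane, with determinant $24^{n/7}$, are optimal
among matrices with $3n$ ones. Extending an induction of Shitov~\cite{Shi}, Araujo,
Balogh, and Wang~\cite{ABW} bounded by $2^{(m-n)/3}$ both the determinant of a
matrix with $m$ ones and the number of perfect matchings of a $C_4$-free bipartite
graph. This is sharp for $m\le 2n$. They conjectured that the Fano plane maximizes
the permanent among $C_4$-free matrices with $3n$ ones, and as far as we know
their bound has remained the best one for that problem. In the table below, an
entry $x$ stands for a bound of $x^n$ on the number of perfect matchings in a
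$C_4$-free bipartite graph of average degree $d$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
&$d=2$&$d=3$&$d=4$&$d=5$\\ \hline
Br\`egman~\cite{Bre}&1.4142&1.8171&2.2134&2.6052\\ \hline
Araujo, Balogh, and Wang~\cite{ABW}&1.2599&1.5874&2&2.5198\\ \hline
This paper&1.2599&1.5746&1.9679&2.4594\\ \hline
\end{tabular}
\end{center}
\end{table}

Our bound is optimal for $2\le d\le 3$. We do not claim optimality beyond this
range, and we do not settle the analogous conjecture of~\cite{ABW} for larger
degrees. Our induction owes its outline to~\cite{ABW}: they also normalize the
permanent, prove a stronger bound for graphs with a vertex of degree two, and set
aside the same three small graphs. Their normalization is linear in $m$ and $n$.
Branching along paths of degree-two vertices also appears in Eppstein's work on
cubic graphs~\cite{Epp07}, and weighted size measures have been developed into a
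general technique under the name measure and conquer~\cite{FGK}.

Horak and Kim~\cite{HK} proved that a connected cubic graph with $n\ge 6$ has at
most $4F_{n-1}\approx 1.106\,\varphi^n$ perfect matchings. For large $n$ their
extremal graphs have two-edge cuts. They conjectured the bound
$L_n+2\approx\varphi^n$ for $3$-connected graphs, and checked it by computer for
$n\le 9$. Their proof passes to bipartite graphs and uses local replacements, at
four-cycles among other places, to obtain Fibonacci-type recurrences.
Section~\ref{sec:cubic} follows the same plan.

\section{Perfect Matchings and Threads}

Let $\PM(G)$ denote the number of perfect matchings of $G$, and $d(v)$ the degree
of a vertex $v$. A connected bipartite graph is {\em elementary} if each of its
edges lies in a perfect matching. An elementary graph other than $K_2$ has minimum
degree at least two.

A {\em thread} is a path $P$ of one or more degree-two vertices that is joined at
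its extremities to vertices $y$ and $z$ of degree at least three. We call $y$ and
$z$ the {\em ends} of the thread; they do not belong to $P$. A connected graph of
minimum degree exactly two either is a cycle or has a thread.

\begin{lemma}\label{lem:thread}
Let $P$ be a thread with ends $y,z$ in an elementary graph $G$. Then $y\ne z$.
\begin{enumerate}
\item If $|P|$ is odd, then $\PM(G)=\PM(G-P-y)+\PM(G-P-z)$, and both of these
graphs are connected.
\item If $|P|$ is even, then $\PM(G)=\PM(G-P)+\PM(G-P-y-z)$. The first of these
graphs is connected, and each component of the second is adjacent to both $y$
and~$z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z$ is a nonempty vertex set and that $G-Z$ has a perfect matching.
We claim that each component $K$ of $G-Z$ has neighbors in $Z$ on both sides of
the bipartition. Otherwise all neighbors of one side of $K$ lie in $K$. The two
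sides of $K$ have equal size, so no perfect matching of $G$ uses an edge leaving
$K$. This is impossible in an elementary graph.

A perfect matching alternates along $P$ in one of two ways, and both ways occur.
This gives the two identities, and shows that the claim applies to each graph in
them. For the first three graphs, one side of the deleted set has only one edge to
the remaining vertices, so there is only one component. For the last graph, only
$y$ and $z$ have such edges, and they lie on opposite sides. Finally, if $y=z$
then $|P|$ is odd and one side of $P\cup\{y\}$ has no edge to the nonempty graph
$G-P-y$, contrary to the claim.
\end{proof}

The {\em double cover} $\tilde G$ of a graph $G$ has two copies $v_0,v_1$ of each
vertex $v$, and edges $u_0v_1$ and $u_1v_0$ for each edge $uv$. It is bipartite,
and it is $C_4$-free if $G$ is. As in Alon and Friedland~\cite{AF},
\begin{equation}\label{eq:cover}
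\PM(G)^2\le\PM(\tilde G).
\end{equation}
Indeed, the left side counts covers of the vertices of $G$ by disjoint edges and
even cycles, with weight two per cycle. The right side counts these with the same
weights, and also allows odd cycles.

\section{Graphs Without Four-Cycles}

In this section, up to Theorem~\ref{thm:c4}, all graphs are bipartite and
$C_4$-free. Put $h=24^{1/7}\approx1.574610$. The bound we want to prove is
$$T(G)=2^{(3n-m)/3}\,h^{m-2n}.$$
We do not use $\log_2T(G)$ as the size of $G$. Instead we let
$D(G)=\sum_v\max\{0,3-d(v)\}$, take the size to be $\log_2T(G)-\epsilon D(G)$, and
write $\gamma=2^\epsilon$. We study the ratio
$$f(G)=\frac{\PM(G)}{B(G)},\qquad\hbox{where}\quad B(G)=T(G)\,\gamma^{-D(G)}.$$
Both $f$ and $T$ are multiplicative over components.

To choose $\epsilon$, consider a degree-two vertex surrounded by degree-three
vertices. Each of the two ways of matching it multiplies $B$ by
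$2^{1/3}h^{-2}\gamma^{-2}$. We make this factor equal to $1/2$, and define
$$\gamma=2^{2/3}/h\approx1.008123,\qquad
\theta=h/2\approx0.787305,\qquad
c=\frac4{3h}\approx0.846770.$$
Thus $\epsilon\approx0.0117$. Every decimal estimate below comes from evaluating
the displayed expression in these constants.

Call a vertex {\em heavy} if its degree is at least four, and let
$X(G)=\sum_v\max\{0,d(v)-3\}$. Since $D=X+6n-2m$, we have
$B(G)=h^n\theta^{3n-m}\gamma^{-X(G)}$. If $G'$ is smaller than $G$ by $2j$ vertices
and $\mu$ edges, then the {\em cost} of passing to $G'$ is
\begin{equation}\label{eq:cost}
B(G')/B(G)=h^{-j}\,\theta^{\mu-3j}\,\gamma^{E},\qquad E=X(G)-X(G').
\end{equation}
An identity $\PM(G)=\sum\PM(G_i)$ expresses $f(G)$ as the sum of the values
$f(G_i)$ multiplied by their costs. In particular, deleting two adjacent vertices
$u,v$ costs
$${\textstyle\frac12}\,\theta^{d(u)+d(v)-5}\,\gamma^E.$$
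Here $E$ is the contribution of $u$ and $v$ to $X(G)$, plus the number of other
heavy vertices adjacent to them. We usually bound a cost by assuming that all
neighbors of unknown degree are heavy. Raising the degree of a deleted vertex
beyond three then multiplies the bound by $\theta\gamma^2<0.801$ per unit, so the
smallest permitted degrees are the worst.

Let $J$ consist of two vertices joined by three paths of length three. We call
$K_2$, $C_6$, and $J$ the {\em basic} graphs. They have one, two, and three perfect
matchings, and
$$f(K_2)=\gamma^3,\qquad f(C_6)=\gamma^6<1.04975,\qquad f(J)=1.$$
We use the absence of four-cycles mainly through two facts.
\begin{itemize}
\item[(F1)] A vertex outside a basic subgraph has at most one neighbor in it. This
holds because any two vertices on the same side of a basic graph have a common
neighbor there.
\item[(F2)] If $y$ and $z$ are distinct neighbors of $v$, then deleting $v$ and $z$
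leaves unchanged the degrees of the other neighbors of~$y$.
\end{itemize}
Finally, an edge is {\em thin} if both of its endpoints have degree two.

\begin{lemma}\label{lem:main}
Let $G$ be connected and not basic.
\begin{itemize}
\item[\rm(a)] $f(G)\le1$, with equality only if $G$ is the Heawood graph.
\item[\rm(b)] If some vertex has degree at most two, then $f(G)\le0.89$.
\item[\rm(c)] If some degree-two vertex has a heavy neighbor, then $f(G)\le0.865$.
\item[\rm(d)] If some degree-three vertex has at least two heavy neighbors, then
$f(G)\le0.982$.
\item[\rm(e)] If $G$ has no heavy vertex and is not cubic, then $f(G)\le0.868$. If
in addition $G$ does not have four disjoint thin edges, then $f(G)\le c$, with
equality only if $\PM(G)$ is a power of two.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume that $\PM(G)>0$. Each component of a
smaller graph has $f\le\gamma^6$, and has $f\le1$ unless it is $K_2$ or $C_6$.
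Consequently the inequalities in (a)--(d) also hold for smaller disconnected
graphs with no basic component.

A bound $f(G)<c$ proves all five parts at once. So does $f(G)=c$ when $\PM(G)$ is
a power of two. So does $f(G)\le0.868$ when $G$ has no heavy vertex and has four
disjoint thin edges; we call such a graph {\em loose}. In each case below we
assume that no earlier case applies.

\medskip\noindent{\bf Case 1: an edge $e$ lies in no perfect matching.}
Then $f(G)=\theta\gamma^kf(G-e)$, where $k$ counts the heavy endpoints of $e$. If
$G-e$ is connected, it is not $K_2$ or $C_6$, and $f(G)\le\theta\gamma^2<c$.
Otherwise each of its two components, together with its endpoint of $e$,
contributes a factor to this product. The factor is $\gamma^3$ for $K_2$,
$\gamma^6$ for $C_6$, and at most $\gamma$ for any other graph.

Two six-cycles give a loose graph with $f(G)=\theta\gamma^{12}<0.8676$. A six-cycle
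and a $K_2$ give $f(G)=\theta\gamma^9=c$ and $\PM(G)=2$. Every other combination
gives $f(G)\le\theta\gamma^7<0.834$. From now on $G$ is elementary.

\medskip\noindent{\bf Case 2: $G$ is a cycle, or has a thread $P$ with $|P|\ge3$.}
We have $f(C_8)=c$ and $\PM(C_8)=2$, and longer cycles have smaller $f$. So let $P$
have ends $y,z$.

If $|P|$ is odd, both graphs in Lemma~\ref{lem:thread} are connected, and by (F1)
they are not basic. Each costs at most $h^{-2}\gamma^3$, so
$f(G)\le2h^{-2}\gamma^3<0.827$.

Suppose $|P|$ is even. If $|P|\ge6$, or if $y$ and $z$ are nonadjacent, shorten the
thread by two vertices. This preserves $\PM$ and creates no four-cycle. The
resulting graph has a vertex of degree at least three, so
$f(G)\le h^{-1}\theta^{-1}<0.807$.

It remains to treat $|P|=4$ with $y$ adjacent to $z$. Let $W=G-P$ and
$i=d(y)+d(z)-6$. The graph $W-y-z$ has at most $1+i/2$ components by
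Lemma~\ref{lem:thread}, and costs at most $h^{-3}\theta^{i-1}\gamma^{2+2i}$. Its
contribution to $f(G)$ is therefore at most
$$h^{-3}\theta^{-1}\gamma^8(\theta\gamma^5)^i<0.3471\cdot0.82^i.$$
If $i\ge1$, then $f(W)\le1$ and $W$ costs at most
$h^{-2}\theta^{-1}\gamma^2<0.5207$, so $f(G)<0.81$. If $i=0$, then $W$ costs
$h^{-2}\theta^{-1}<0.5123$. When $W$ is not basic, (b) gives
$f(G)<0.89\cdot0.5123+0.3471<0.81$. When $W=C_6$, we have $\PM(G)=3$ and
$f(G)<0.807$. When $W=J$, we have $\PM(G)=5$ and $f(G)<0.854$, and $G$ is loose.

\medskip\noindent{\bf Case 3: a thread $\{v\}$ has ends $y,z$ with $z$ heavy.}
The graphs $G-v-y$ and $G-v-z$ are connected, and by (F1) are not basic. If $y$ is
heavy too, then each costs at most $\frac12\theta\gamma^5<0.41$, and $f(G)<0.82$.

Otherwise $d(y)=3$. Let $y$ have $j$ heavy neighbors. The two costs are at most
$\frac12\gamma^{1+j}$ and $\frac12\theta\gamma^4$. If $j=2$, then (c) applies to
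$G-v-z$ by (F2), and
$$f(G)\le{\textstyle\frac12}\gamma^3+0.865\cdot{\textstyle\frac12}\theta\gamma^4<0.8641.$$
If $j\le1$, then (b) applies to both graphs, and
$f(G)\le0.89(\frac12\gamma^2+\frac12\theta\gamma^4)<0.815$. As $G$ has a heavy
vertex, any bound of at most $0.865$ suffices in this case and the next.

\medskip\noindent{\bf Case 4: a two-vertex thread $P$ has a heavy end.}
Its ends $y,z$ are nonadjacent. Let $W=G-P$, $W'=W-y-z$, and
$i=d(y)+d(z)-6\ge1$. The graph $W$ costs at most $h^{-1}\gamma^2<0.6455$.

Let $t\le2+i/2$ be the number of components of $W'$ isomorphic to $K_2$ or $C_6$.
By Lemma~\ref{lem:thread} and (F1), each receives exactly two of the $4+i$ edges
from $y$ and $z$ to $W'$, and these two edges end at vertices that are not heavy.
Hence $E\le4+2i-2t$ in (\ref{eq:cost}), and $f(W')\le\gamma^{6t}$. The
contribution of $W'$ is at most
\begin{equation}\label{eq:second}
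h^{-2}\theta\,\gamma^{4+4t}(\theta\gamma^2)^i
\le h^{-2}\theta\,\gamma^{12}(\theta\gamma^4)^i<0.285.
\end{equation}

If $W$ is basic, it must be $J$, with $y$ and $z$ as its degree-three vertices.
Then $\PM(G)=4$ and $f(G)=\frac43h^{-1}\gamma^2<0.861$. If $W$ is not basic and has
a vertex of degree at most two, then $f(G)<0.89\cdot0.6455+0.285<0.86$. Otherwise
$W$ has minimum degree at least three, which forces $i\ge2$ and $t=0$. The left
side of (\ref{eq:second}) is then less than $0.21$, and $f(G)<0.6455+0.21<0.86$.

From now on no degree-two vertex has a heavy neighbor, so (c) is vacuous.

\medskip\noindent{\bf Case 5: there is a two-vertex thread $P$.}
Now $d(y)=d(z)=3$. Define $W$ and $W'$ as in Case~4, and let $j$ count the heavy
neighbors of $y$ and $z$. Then
$$f(G)=h^{-1}f(W)+h^{-2}\theta\,\gamma^jf(W'),$$
where $h^{-1}<0.6351$ and $h^{-2}\theta<0.3176$. We cannot have $W=C_6$, as then
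$G=J$. If $W=J$, then $\PM(W')=1$, so $\PM(G)=4$ and $f(G)=\frac43h^{-1}=c$. Assume
therefore that $W$ is not basic. The graph $W'$ has at most two components, and if
it has only one then that component is not basic, by (F1).

Suppose first that some component of $W'$ is not basic.
\begin{itemize}
\item If $G$ has no heavy vertex, then (e) applies to this component and to $W$.
So $f(G)\le0.868(0.6351+0.3176\gamma^6)<0.841$.
\item If $G$ has a heavy vertex and $j=0$, then (b) applies in the same way and
gives $f(G)<0.863$.
\item If $j\ge1$, then (c) applies to $W$. Either $W'$ has no component $K_2$ or
$C_6$, or it has one and $j\le2$. In both situations $\gamma^jf(W')\le\gamma^8$. So
$f(G)\le0.865\cdot0.6351+0.3176\gamma^8<0.889$.
\end{itemize}

Now suppose that $W'$ has two basic components $K_1',K_2'$. Each is joined by one
edge to $y$ and by one edge to $z$. In a copy of $J$ these edges end at degree-two
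vertices, since otherwise $G$ would have a heavy vertex with a degree-two neighbor.
Thus $G$ has no heavy vertex. Let $\alpha_k$ be the factor by which $\PM(K_k')$
changes when its two attachment vertices are deleted. This factor is $1$ for $K_2$
and $1/2$ for $C_6$. For $J$ it is $2/3$ if the attachment vertices are adjacent,
and $1/3$ otherwise. By parity, $y$ is matched into a component exactly when $z$
is, so
$$f(G)=h^{-2}\theta\,f(K_1')f(K_2')\,(1+\alpha_1+\alpha_2).$$
The components are not both $K_2$, because $G\ne J$. The pair $K_2,C_6$ gives
$f(G)<0.854$. The pair $K_2,J$ with adjacent attachments gives $f(G)<0.8676$. Both
of these graphs are loose. Every other pair gives $f(G)<0.76$.

\medskip\noindent{\bf Case 6: there is a degree-two vertex $v$.}
Now $G$ has no thin edge, and the neighbors $y,z$ of $v$ have degree three. If they
have $j$ and $j'$ heavy neighbors respectively, then
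$$f(G)={\textstyle\frac12}\gamma^jf(G-v-y)+{\textstyle\frac12}\gamma^{j'}f(G-v-z).$$
Both graphs are connected, are not basic, and have a degree-two vertex.

Suppose $G$ has no heavy vertex. In each of the two graphs, every thin edge
contains one of the three vertices whose degree has dropped. So neither graph has
four disjoint thin edges, and $f(G)\le c$ by (e). If equality holds, the two graphs
have equal values of $f$ and of $B$. They then have the same number of perfect
matchings, and $\PM(G)$ is a power of two.

If $G$ has a heavy vertex, we need only prove (b). This is immediate when $j=j'=0$.
Otherwise we may assume $j\ge1$, so that (c) applies to $G-v-z$ by (F2). If $j'=0$,
then $f(G)\le\frac12(0.89\gamma^2+0.865)<0.885$. If $j'\ge1$, then (c) applies to
both graphs, and $f(G)\le0.865\gamma^2<0.88$.

\medskip
In the remaining cases the minimum degree is at least three. We {\em expand} at a
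vertex $u$, using $\PM(G)=\sum_v\PM(G-u-v)$ over the neighbors $v$ of $u$. No graph
$G-u-v$ has a basic component. By (F1) such a component would have lost at most
two edges, whereas a basic graph has $D\ge4$.

\medskip\noindent{\bf Case 7: $G$ is cubic.}
Each graph $G-u-v$ costs $\theta/2$ and has only four degree-two vertices. By (e),
each of its components has $f\le c$. Hence $f(G)\le3c\theta/2=1$. If equality
holds, all three graphs are connected and have the same number of perfect
matchings, a power of two. Then $24^{n/7}=\PM(G)=3\cdot2^k$ for an integer $k$, so
$n=7$. The only cubic graph of girth six on $14$ vertices is the Heawood graph.

\medskip\noindent{\bf Case 8: the minimum degree is three.}
Expand at a degree-three vertex $u$ with as many heavy neighbors as possible. It
has at least one, since $G$ is connected and not cubic.

If $u$ has three heavy neighbors, each branch costs at most
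$\frac12\theta^2\gamma^6=\frac13\gamma^{-3}$, and $f(G)\le\gamma^{-3}<0.977$.

If $u$ has two heavy neighbors, then matching it to either one leaves its third
neighbor with degree two. By (b),
$f(G)\le\frac12\theta\gamma^4+0.89\,\theta^2\gamma^5<0.982$. This completes (d).

Otherwise $u$ has degree-three neighbors $y,y'$ and one heavy neighbor $z$, and (b)
applies in all three branches. The branch for $z$ costs at most
$\frac12\theta^2\gamma^4<0.3202$. If neither $y$ nor $y'$ has a heavy neighbor,
their branches cost $\frac12\theta\gamma$ each, and
$f(G)\le0.89(\theta\gamma+0.3202)<0.992$. Suppose instead that $y$ has a heavy
neighbor. The branches for $y$ and $y'$ cost at most $\frac12\theta\gamma^3<0.4034$
each, and by (F2) part (c) applies in the branches for $y'$ and $z$. So
$$f(G)\le0.89\cdot0.4034+0.865(0.4034+0.3202)<0.985.$$

\medskip\noindent{\bf Case 9: the minimum degree is $\delta\ge4$.}
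Deleting two adjacent degree-four vertices costs at most
$\frac12\theta^3\gamma^8=\frac14\gamma^5<0.2604$. If $\delta\ge5$, expansion at a
vertex of degree $\delta$ gives $f(G)\le0.2604\,\delta\cdot0.801^{2\delta-8}<0.84$.
If $\delta=4$ and $G$ is not regular, expand at a degree-four vertex that has a
neighbor of larger degree. This gives $f(G)\le0.2604\cdot3.801<0.99$.

Finally let $G$ be $4$-regular, and expand at any vertex $u$, at total cost at most
$\gamma^5$. Each graph $G-u-v$ has minimum degree three. By (F2) it has a
degree-three vertex with three heavy neighbors. Expand again at that vertex, at
total cost at most $\gamma^{-3}$. Each resulting graph $H$ has no basic component.
It is obtained from $G$ by deleting the endpoints of two edges $uv$ and $u'v'$,
where we name $u'$ so that it is on the side of $u$.

We claim that $f(H)\le0.982$. This follows from (b) unless $H$ has minimum degree
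at least three. In that event, a neighbor $a$ of $u$ in $H$ has degree three. As
$G$ is $C_4$-free, none of the neighbors of $a$ in $H$ is adjacent to $v$, and at
most one is adjacent to $v'$. So two of them are heavy in $H$, and (d) proves the
claim. Therefore $f(G)\le0.982\,\gamma^2<0.999$.
\end{proof}

We can now drop the assumption of bipartiteness.

\begin{theorem}\label{thm:c4}
A $C_4$-free graph with $2n$ vertices and $m$ edges has at most
$$2^{(3n-m)/3}\,24^{(m-2n)/7}$$
perfect matchings. Equality holds if and only if each component is a six-cycle or
the Heawood graph.
\end{theorem}

\begin{proof}
For bipartite graphs it is enough to consider one component $G$. If $G$ is not
basic, Lemma~\ref{lem:main}(a) gives $\PM(G)\le B(G)\le T(G)$, with equality only
for the Heawood graph. That graph does have $24$ perfect matchings. For the basic
graphs we have $T(K_2)=\gamma>1$, $T(C_6)=2$, and $T(J)=2h>3$.

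For a general graph, (\ref{eq:cover}) gives $\PM(G)^2\le T(\tilde G)=T(G)^2$. If
equality holds, a nonbipartite component of $G$ must have the six-cycle or the
Heawood graph as its double cover. It would then have three or seven vertices, and
$G$ would have no perfect matching.
\end{proof}

\begin{corollary}
An $n\times n$ $0$-$1$ matrix with at most $3n$ ones and no $2\times2$ all-ones
submatrix has permanent at most $24^{n/7}$. Up to permutations of rows and columns,
equality holds only for direct sums of copies of the incidence matrix of the Fano
plane.
\end{corollary}

\begin{proof}
The bound of Theorem~\ref{thm:c4} strictly increases with $m$, since $h>2^{1/3}$.
Equality therefore requires $m=3n$, which leaves no room for a six-cycle component.
\end{proof}

\begin{corollary}
For each rational $d$ with $2\le d\le3$, the maximum of $\PM(G)^{1/n}$ over
$C_4$-free graphs of average degree $d$ is $2^{(3-d)/3}\,24^{(d-2)/7}$.
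\end{corollary}

\begin{proof}
Every such average degree is attained by a disjoint union of six-cycles and Heawood
graphs.
\end{proof}

\section{Three-Connected Cubic Graphs}\label{sec:cubic}

We now allow four-cycles. For $n\ge3$, let $Y_n$ be the bipartite graph with
vertices $b_i,w_i$, indexed modulo $n$, in which $b_i$ is adjacent to
$w_{i-1},w_i,w_{i+1}$. This is the prism for even $n$ and the M\"obius ladder for
odd $n$. We call the edges $b_iw_i$ its {\em rungs}. A perfect matching of $Y_n$
corresponds to one of two rotations or to one of the $L_n$ matchings of an
$n$-cycle. Thus $Y_n$ has
$$M_n=L_n+2$$
perfect matchings. These numbers begin $M_3,M_4,\ldots=6,9,13,20,31$, and satisfy
$M_n=M_{n-1}+M_{n-2}-2$ and $M_n>\varphi^n$.

A cubic graph is $3$-connected exactly when it is $3$-edge-connected, and a
$3$-edge-connected cubic multigraph with more than two vertices is simple. An edge
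cut is {\em trivial} if one side is a single vertex.

To handle nontrivial three-edge cuts, we branch on threads again with different
weights. Let $r(G)$ be the cyclomatic number of $G$, that is, $m-2n$ plus the
number of components.

\begin{lemma}\label{lem:cyc}
If $G$ is bipartite, has maximum degree at most three, and has no cubic component,
then $\PM(G)\le(\varphi^2/2)^{r(G)}(2/\varphi)^n$.
\end{lemma}

\begin{proof}
We use induction on $m$. The hypotheses pass to subgraphs, the bound is
multiplicative over components, and deleting an edge does not increase it. So we
may assume that $G$ is elementary. The bound is more than $1$ for $K_2$ and at
least $2$ for an even cycle. Otherwise $G$ has a thread $P$, and we apply
Lemma~\ref{lem:thread}.

If $|P|$ is odd, each branch lowers $r$ by two and $n$ by at least one. This
multiplies the bound by at most $2/\varphi^3<1/2$.

If $|P|$ is even, the first branch lowers $r$ by one and $n$ by at least one. The
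second branch lowers $n$ by at least two. It also lowers $r$ by at least two: it
deletes three more edges than vertices and leaves at most two components, or, if
the ends of $P$ are adjacent, deletes two more edges than vertices and leaves one
component. The two factors therefore add up to at most
$\varphi^{-1}+\varphi^{-2}=1$.
\end{proof}

Deleting two adjacent vertices from a $3$-connected cubic bipartite graph with $2n$
vertices leaves a connected graph with $2(n-1)$ vertices and cyclomatic number
$n-2$. So Lemma~\ref{lem:cyc} shows that
\begin{equation}\label{eq:edge}
\hbox{each edge of such a graph lies in at most $2\varphi^{n-3}$ perfect matchings.}
\end{equation}

Next we eliminate four-cycles. Let $G$ be a $3$-connected cubic bipartite graph
with $n\ge5$ and no nontrivial three-edge cut. Let $Q=q_1q_2q_3q_4$ be a four-cycle
in $G$, and let $y_i$ be the neighbor of $q_i$ outside $Q$. The $y_i$ are distinct,
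since $y_1=y_3$ or $y_2=y_4$ would give five vertices with a cut of at most three
edges. Put $W=G-Q$. For a set $S$ of indices, let $w_S$ count the perfect matchings
of $W$ with the vertices $y_i$, $i\in S$, deleted.

We form two smaller cubic bipartite graphs. For $G'$, add to $W$ an edge $pp'$,
with $p$ joined to $y_1,y_3$ and $p'$ joined to $y_2,y_4$. The graph $G$ is
determined up to isomorphism by $G'$ and this edge, and we say that $G$ is obtained
by {\em doubling} $pp'$. For $G''$, add to $W$ the edges $y_1y_2$ and $y_3y_4$.
Then
\begin{align}
\PM(G')&=w_\emptyset+w_{12}+w_{23}+w_{34}+w_{14},\notag\\
\PM(G'')&=w_\emptyset+w_{12}+w_{34}+w_{1234},\notag\\
\PM(G)&=\PM(G')+w_\emptyset+w_{1234}.\label{eq:double}
\end{align}

\begin{lemma}\label{lem:square}
The graph $G'$ is $3$-connected. After a cyclic relabeling of $Q$ if necessary, so
is $G''$. Moreover, $\PM(G)\le\PM(G')+\PM(G'')-2$.
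\end{lemma}

\begin{proof}
Suppose $G'$ has a cut of at most two edges. The cut must separate $p$ from $p'$,
as otherwise it gives a cut of the same size in $G$. Let $A$ be the side containing
$p$. Then $A-p$ is nonempty, and at most three edges of $G$ leave it. So $A-p$ is a
single vertex. But then $A$ has two vertices, and at least four edges of $G'$
leave it.

For $A\subseteq V(W)$, let $\partial(A)$ count the edges of $W$ leaving $A$.
Suppose $G''$ has a cut of at most two edges, and let $A$ be a side containing
$t\le2$ of the vertices $y_i$. It is not a single vertex, so its cut in $G$ has
$\partial(A)+t\ge4$ edges. Hence $t=2$, $\partial(A)=2$, and neither new edge
crosses the cut. Taking the complement in $V(W)$ if needed, the $y_i$ in $A$ are
$y_1$ and $y_2$.

If the other pairing of the $y_i$ also fails, we get a set $A'$ with
$\partial(A')=2$ that contains $y_2,y_3$ but not $y_1,y_4$. The sets $A$ and $A'$
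divide $V(W)$ into four parts, each containing one $y_i$. The values of $\partial$
on these parts add up to at most eight, and each is at least two. So exactly three
edges of $G$ leave each part, and each part is a single vertex. This contradicts
$n\ge5$.

The identities above give $\PM(G)=\PM(G')+\PM(G'')-w_{12}-w_{34}$, so it remains to
show that $w_{12}$ and $w_{34}$ are positive. Let $S$ be a set of vertices on one
side of $G$, with $1\le|S|\le n-2$, and let $N(S)$ be its set of neighbors. Exactly
$3(|N(S)|-|S|)$ edges leave $S\cup N(S)$. The assumptions on cuts thus imply
$|N(S)|\ge|S|+2$. By Hall's theorem, any two disjoint edges of $G$ extend to a
perfect matching. A perfect matching containing $q_1y_1$ and $q_3q_4$ must contain
$q_2y_2$, so $w_{12}\ge1$. By symmetry $w_{34}\ge1$.
\end{proof}

\begin{theorem}
A $3$-connected cubic graph $G$ with $2n\ge6$ vertices has at most $L_n+2$ perfect
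matchings, with equality if and only if $G$ is isomorphic to $Y_n$.
\end{theorem}

\begin{proof}
We first treat bipartite graphs, by induction on $n$. For $n=3$ and $n=4$ the only
cubic bipartite graph is $Y_n$, so let $n\ge5$.

Suppose $G$ has a nontrivial three-edge cut. Counting degrees modulo three shows
that, in each of the two parts, all three cut edges end in the same color class,
and that this class has one more vertex than the other. So every perfect matching
uses exactly one cut edge. Contracting either part to a vertex gives $3$-connected
cubic bipartite graphs with $2n_1$ and $2n_2$ vertices, where $n_1+n_2=n+1$ and
$n_1\ge n_2\ge3$. Let $a_i$ and $a_i'$ count their perfect matchings through the
$i$th cut edge. By induction and (\ref{eq:edge}),
$$\PM(G)=\sum_{i=1}^3a_ia_i'\le M_{n_1}\lfloor2\varphi^{n_2-3}\rfloor.$$
For $(n_1,n_2)=(3,3),(4,3),(4,4)$ the right side is $12$, $18$, $27$, which is less
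than $M_n=13$, $20$, $31$ respectively. For $n_1\ge5$ we have
$M_{n_1}<1.19\,\varphi^{n_1}$, so $\PM(G)<2.38\,\varphi^{n-2}<\varphi^n<M_n$.

If $G$ has no four-cycle, then $\PM(G)\le24^{n/7}<\varphi^n<M_n$ by
Theorem~\ref{thm:c4}. (The bound of~\cite{ABW} is also enough for this step.)

In the remaining case Lemma~\ref{lem:square} applies, and gives
$\PM(G)\le M_{n-1}+M_{n-2}-2=M_n$. Suppose that equality holds. Then $G'$ is $Y_N$,
where $N=n-1$. Doubling a rung of $Y_N$ produces $Y_n$. The cube $Y_4$ is
edge-transitive, so we need only exclude doubling a non-rung edge when $N\ge5$.

All non-rung edges are equivalent, so let $pp'=b_0w_1$. A rung lies in $F_N$
perfect matchings, and therefore $w_\emptyset=(M_N-F_N)/2=F_{N-1}+1$. Deleting
$b_0,b_1,b_2,w_{-1},w_0,w_1$ forces the edges $w_2b_3,w_3b_4,\ldots$ in turn, so
$w_{1234}=1$. Now (\ref{eq:double}) gives
$$\PM(G)=M_N+F_{N-1}+2<M_N+F_{N-1}+2F_{N-2}=M_n,$$
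a contradiction. This finishes the bipartite case.

Now let $G$ be nonbipartite. We show that $\tilde G$ is $3$-edge-connected. Given a
cut of $\tilde G$, let $S$ be the set of vertices of $G$ whose two copies it
separates. If $S$ is empty, the cut consists of both copies of a cut of $G$. If $S$
is a nonempty proper subset, each of the three or more edges leaving $S$ has a copy
in the cut. If $S=V(G)$, the cut defines a two-coloring of $G$ and contains both
copies of every monochromatic edge. There is at least one such edge. There cannot
be exactly one, since then the degree sums of the two color classes, both multiples
of three, would differ by two. So every cut has at least three edges.

By (\ref{eq:cover}) and the bipartite case,
$\PM(G)^2\le L_{2n}+2\le L_n^2+4<(L_n+1)^2$. Hence $\PM(G)\le L_n<M_n$.
\end{proof}

\end{document}
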